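# Benefit-to-cost rules on arbitrary graphs at fixed intensity of selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study additive evolutionary games under death–birth updating on finite weighted graphs. The known criterion for the success of cooperation is the sign of a derivative at zero intensity of selection, expressed through meeting times of random walks. We prove that this criterion is correct for all intensities up to order $\gamma/\log(4/\gamma)$, where $\gamma$ is the spectral gap, whatever the size and the degrees of the graph. It can fail at intensity $4\gamma$. On sparse expanders, including scale-free networks, it follows that at a fixed small intensity a single favored mutant takes over with probability bounded away from zero. For bounded degrees we also obtain the asymptotics of both fixation probabilities. The proofs rest on a stability estimate for the disagreement times of voter model perturbations.

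## 1. Introduction

This paper asks how weak selection has to be for the benefit-to-cost rules of evolutionary graph theory to hold. Ohtsuki, Hauert, Lieberman and Nowak [18] predicted that cooperation succeeds on a large graph of degree $k$ when $b/c>k$. Chen [3] proved this for regular graphs, and Allen et al. [2] found the quantity that replaces $k$ on an arbitrary weighted graph. Both theorems fix the graph and then let the intensity of selection $w$ tend to zero. They do not determine the outcome in a large population where the trait has a small but given effect on fitness. We show that $w$ has to be compared with the spectral gap of the graph, and not with its size or its degrees.

We first describe the game. Let $\mathsf V$ be a set of $N\ge2$ vertices, with symmetric weights $\omega(x,y)\ge0$ forming a connected graph. The random walk $P(x,y)=\omega(x,y)/\sum_z\omega(x,z)$ has a reversible distribution $\pi$, whose largest atom is denoted by $\pi_{\max}$. Loops are allowed, subject to $P(x,x)\le1/2$. Let $\gamma\in(0,2]$ be the smallest nonzero eigenvalue of $I-P$, and put
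$$T_\gamma=\gamma^{-1}\log(4/\gamma).$$

A configuration $\eta\in\{0,1\}^{\mathsf V}$ marks cooperators by $1$ and defectors by $0$. The individual at $x$ has fitness $1+wu_x(\eta)$, where
$$u_x(\eta)=\sum_yB(x,y)\eta(y),\qquad |B(x,y)|\le B_0\big(P(x,y)+\mathbb 1_{x=y}\big).\tag{1.1}$$
Each individual dies at rate $1$. The vacancy at $x$ is filled by a copy of $y$ with probability proportional to $P(x,y)(1+wu_y)$. The main example is the game with benefit $b$, cost $c$ and *averaged payoffs*, for which $B=bP-cI$ and $B_0=\max(|b|,|c|)$.

Let $\rho(n)$ be the probability that cooperators take over when $n$ of them are placed uniformly at random. Then $\rho_C=\rho(1)$ and $\rho_D=1-\rho(N-1)$ are the fixation probabilities of a single cooperator and a single defector. Following [3], selection *strongly favors* cooperation if $\rho(n)>n/N$ for all $1\le n\le N-1$, and *strongly opposes* it if all these inequalities are reversed.

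Let $\tau(x,y)$ be the expected meeting time of two independent rate-$1$ walks started at $x$ and $y$. Define
$$t_n=\sum_{x,y}\pi(x)P^n(x,y)\tau(x,y),\qquad \Lambda=\frac12\sum_{x,y,z}\pi(x)B(x,y)P^2(x,z)\big[\tau(y,z)-\tau(x,y)\big].$$
The first-order theory [2, 3, 16] gives
$$\rho(n)=\frac nN+w\,\frac{2n(N-n)}{N(N-1)}\,\Lambda+O(w^2),\tag{1.2}$$
with an error constant that depends on the graph. For averaged payoffs, $2\Lambda=b(t_3-t_1)-ct_2$, which gives the critical ratio of [2]:
$$(b/c)^*=\frac{t_2}{t_3-t_1}.$$

Much less is known beyond (1.2). Cycles and complete graphs can be solved exactly [19], and Sample and Allen [20] analyzed the order of the limits $w\to0$ and $N\to\infty$ in well-mixed populations. Cox, Durrett and Perkins [9] treated fixed small $w$ on $\mathbb Z^d$, $d\ge3$. The limit theorems for large finite graphs in [4, 5, 8] let $w$ vanish as $N$ grows. For specially weighted networks of fixed size, see [7]. The general problem at arbitrary intensity is computationally hard [13]. For heterogeneous networks, simulations in [2] suggest that $(b/c)^*$ stays accurate at moderate intensities.

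Our main result replaces the error in (1.2) by a relative error that is uniform over all graphs.

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $0<w\le1/(CB_0T_\gamma)$ and $1\le n\le N-1$, then for some $\mathcal W>0$,*
$$\Big|\rho(n)-\frac nN-w\,\mathcal W\,\frac{\Lambda}{t_1}\Big|\le w\,\mathcal W\cdot CB_0^2\,wT_\gamma.$$

Here $\mathcal W$ is the expected time integral of the density of edges joining opposite types, under the game itself.

**Corollary 1.** *There is an absolute constant $C$ such that, whenever*
$$0<w\le\frac{|\Lambda|}{CB_0^2\,t_1}\cdot\frac{\gamma}{\log(4/\gamma)},$$
*selection strongly favors cooperation if $\Lambda>0$ and strongly opposes it if $\Lambda<0$.*

The ratio $|\Lambda|/t_1$ measures the distance from criticality. On a family of expanders where it stays bounded below, one value of $w$ therefore serves for all sizes and all degree sequences. The next theorem gives the size of the effect.

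**Theorem 2.** *Fix $B_0,\gamma_0,s_0>0$, and consider all games with $\gamma\ge\gamma_0$ and $\Lambda\ge s_0t_1$. There are $w_0,C>0$, depending only on $B_0,\gamma_0,s_0$, for which the following hold.*

1. *If $0<w\le w_0$, then $N\rho_C\ge w/(C\pi_{\max})$ and $N\rho_D\le C\pi_{\max}/w$.*
2. *Fix $0<w\le w_0$, $\alpha\in(0,1/2]$ and $K<\infty$. For averaged payoffs, $\rho_C$ is bounded below by a positive constant over all these games with $\sum_x\pi(x)(N\pi(x))^{2\alpha}\le K$.*
3. *Fix $\Delta\ge1$. Uniformly over these games with $\Delta^{-1}\le N\pi(x)\le\Delta$ for all $x$, as $w\to0$ and $Nw\to\infty$,*
$$\rho_C\sim\frac{4w\Lambda}{N},\qquad\log(N\rho_D)\sim-4w\Lambda.$$

*If $\Lambda\le-s_0t_1$ instead, the same statements hold with $\rho_C$ and $\rho_D$ exchanged and $|\Lambda|$ in place of $\Lambda$.*

Part 3 allows $N\to\infty$ to be taken first. It gives the asymptotics of Kimura's formula [14], with exponent read off from the coefficient in (1.2).

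**Corollary 2.** *Consider averaged payoffs with $b,c>0$ on a sequence of connected loopless multigraphs with $N\to\infty$. Suppose that $\gamma$ is bounded below and that $N^{-1}\sum_x\deg(x)^{1+2\alpha}$ is bounded for some $\alpha\in(0,1/2]$. Then $(b/c)^*$ is positive and bounded for large $N$. For every $\delta_0>0$ there is $w_0>0$ such that, for each fixed $w\in(0,w_0]$:*

1. *if $b/c\ge(b/c)^*+\delta_0$ along the sequence, then $\liminf\rho_C>0$ and $N\rho_D\to0$;*
2. *if $b/c\le(b/c)^*-\delta_0$ along the sequence, then $\liminf\rho_D>0$ and $N\rho_C\to0$.*

After loops are deleted, the hypotheses hold with high probability for Barabási–Albert graphs with at least two edges per new vertex. They also hold for configuration models with minimum degree at least $3$ and the stated moment bound. Indeed, these graphs have conductance bounded below [11, 17], hence a spectral gap by Cheeger's inequality; see [12] for their degrees. Corollary 2 thus gives a $b/c$ rule at fixed intensity on scale-free networks.

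The range of $w$ in Corollary 1 is optimal up to the logarithm.

**Theorem 3.** *Take averaged payoffs with $b=20$ and $c=1$, and let $0<4\gamma\le w\le1/100$. There is a sequence of weighted graphs with spectral gap $\gamma$ and $N\to\infty$ on which $\Lambda/t_1\ge1/2$, but $\rho_C$ decays exponentially in $N$.*

**Remark 1.1.** (1) The accumulated payoffs of [3, 18] have the form (1.1), with $B_0$ proportional to the maximum degree. Their fitness $1-w+wu_x$ corresponds to our intensity $w/(1-w)$. Imitation updating is obtained by adding a unit loop at each vertex. So both mechanisms of [3] are covered on all graphs.

(2) We do not know whether the logarithm in $T_\gamma$ is needed. When $\gamma\to0$, as on tori or sparse Erdős–Rényi graphs, our results do not reach fixed $w$. Games with nonadditive payoffs are not treated.

As in [3, 9], we view the game as a voter model perturbation. We do not expand in $w$, because when $wN$ is large the game and the voter model spend very different amounts of time in mixed states. Instead we consider the expected time $G(x,y)$ during which $x$ and $y$ disagree under the game. We show that selection can change the size of $G$ greatly but hardly changes its shape, which stays proportional to $\tau$. An $L^2$ estimate is not enough for this, since payoffs only involve nearby pairs, which carry very little of the mass of $\pi\otimes\pi$. A trace norm estimate supplies the missing control. The use of meeting times comes from [2, 3, 6], the use of the principal Dirichlet eigenfunction is standard for hitting times [1], and Section 5.3 uses the classical method of perturbed test functions [10].

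Section 2 states our assumptions on voter model perturbations. Section 3 proves the stability estimate for pairs of walks, and Section 4 derives Theorem 1. Section 5 proves Theorem 2 and Corollary 2, and Section 6 proves Theorem 3. The verification that the games satisfy the assumptions is deferred to Section 7.

## 2. Voter model perturbations

For functions on $\mathsf V$ and on $\mathsf V^2$, the mean $\bar f$, the inner product $(f,g)$ and the norm $\|f\|_2$ refer to $\pi$ and to $\pi\otimes\pi$, respectively. For a signed measure $\mu$ on $\mathsf V^2$, write $\langle\mu,f\rangle=\sum\mu(x,y)f(x,y)$. Put $\mu_n(x,y)=\pi(x)P^n(x,y)$, so that $t_n=\langle\mu_n,\tau\rangle$. Until Section 5, $C$ denotes absolute constants.

Set
$$\delta_\eta(x,y)=\mathbb 1_{\eta(x)\ne\eta(y)},\qquad\sigma_x=1-2\eta(x),\qquad c(x,\eta)=\sum_yP(x,y)\delta_\eta(x,y).$$
Let $\eta^x$ be $\eta$ flipped at $x$. The voter model has generator $LF(\eta)=\sum_xc(x,\eta)[F(\eta^x)-F(\eta)]$; see [15] for its duality with coalescing walks. Define
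$$p(\eta)=\bar\eta,\qquad W(\eta)=\sum_x\pi(x)c(x,\eta)=\langle\mu_1,\delta_\eta\rangle.$$
Then $Lp=0$. Since $W=2(\eta,(I-P)\eta)$,
$$2\gamma\,p(1-p)\le W\le2p.\tag{2.1}$$

We consider spin systems $(\xi_t)$ with rates $c^w(x,\eta)$ and generator $L^w$ that satisfy two assumptions for some $\varepsilon\in(0,1)$.

**(A.1)** $|c^w(x,\eta)-c(x,\eta)|\le\varepsilon\,c(x,\eta)$ for all $x,\eta$.

**(A.2)** There are a signed measure $a$ on $\mathsf V^2$ with $|a|\le\varepsilon(\mu_1+\mu_2+\mu_3)$, and a function $\ell(\eta)=(g,\eta)$ with $|g|\le\varepsilon$ and $\bar g=0$, such that
$$\big|L^wp(\eta)-\langle a,\delta_\eta\rangle-L\ell(\eta)\big|\le\varepsilon^2W(\eta).$$

By (A.1), the chain is absorbed at a constant configuration in finite expected time, and $|L^wp|\le\varepsilon W$. Define the *selection coefficient*
$$s=\langle a,\tau\rangle/t_1.$$
Both assumptions remain true when $\varepsilon$ is increased. They also remain true when the two types are exchanged, with $a$ replaced by $-a$ and $g$ unchanged.

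**Proposition 2.1.** *If $B_0w\le1/10$, the game satisfies* (A.1) *and* (A.2) *with $\varepsilon=5B_0w$ and $s=w\Lambda/t_1$. For averaged payoffs, $g=0$.*

## 3. Pairs of random walks

Let $X,Y$ be independent rate-$1$ walks with meeting time $M$. Write $P_t=e^{t(P-I)}$. Let $R_t=P_t\otimes P_t$ be the semigroup of the pair, with generator $\mathcal L$, and let
$$Q_tf(x,y)=\mathbb E_{x,y}[f(X_t,Y_t);M>t].$$
If $G$ vanishes on the diagonal and $-\mathcal LG=f$ off the diagonal, then $G=\int_0^\infty Q_tf\,dt$. Put $G^+(x)=\sum_yP(x,y)G(x,y)$. We have
$$-\mathcal L\tau(x,y)=1-\big(1+2\tau^+(x)\big)\mathbb 1_{x=y},\qquad\sum_x\pi(x)^2\tau^+(x)=\frac{1-\sum_x\pi(x)^2}{2},\tag{3.1}$$
where the second identity follows by integrating the first against $\pi\otimes\pi$. The condition $P(x,x)\le1/2$ gives $\pi_{\max}\le2/3$, and it gives $\mu_1$ mass at least $1/2$ off the diagonal.

Let $\lambda>0$ be the smallest eigenvalue of $-\mathcal L$ with zero boundary values on the diagonal. Choose a nonnegative eigenfunction $\varphi$, and set $[f]=(f,\varphi)/\bar\varphi$. The pair chain has spectral gap $\gamma$. By the min–max principle, the second Dirichlet eigenvalue, counted with multiplicity, is at least $\gamma$. Hence
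$$\|Q_tf\|_2\le e^{-\gamma t}\|f\|_2\quad\text{if }[f]=0.\tag{3.2}$$
Using $\mathbb 1_{x\neq y}$ as a test function gives $\lambda\le6\pi_{\max}$.

A *coupling* is a probability measure on $\mathsf V^2$ with both marginals equal to $\pi$. Each $\mu_n$, $n\geq0$, is a coupling, and $\mu R_t$ is a coupling whenever $\mu$ is. We use the norms
$$\|f\|_\circ=\sup_{\mu\text{ coupling}}\langle\mu,|f|\rangle,\qquad\|f\|_{\rm tr}=\inf\Big\{\sum_i\|u_i\|_2\|v_i\|_2:\ f=\sum_iu_i\otimes v_i\Big\}.$$
Both $\|f\|_\circ$ and $\|f\|_2$ are at most $\|f\|_{\rm tr}$, by the Cauchy–Schwarz and triangle inequalities.

**Lemma 3.1.** *For all $f$ and $t\ge0$,*
$$\|R_tf-\bar f\|_{\rm tr}\le2e^{-\gamma t}\|f\|_{\rm tr},\qquad\|Q_tf\|_{\rm tr}\le2\|f\|_{\rm tr}.$$

*Proof.* It suffices to take $f=u\otimes v$. The first bound follows from
$$R_tf-\bar f=(P_tu-\bar u)\otimes P_tv+\bar u\otimes(P_tv-\bar v).$$
For the second, let $(Z^x_t)_{x\in\mathsf V}$ be coalescing walks. Then
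$$Q_tf(x,y)=\mathbb E\big[u(Z^x_t)v(Z^y_t)\big]-\mathbb E\sum_zu(z)v(z)\mathbb 1_{Z^x_t=z}\mathbb 1_{Z^y_t=z}.$$
By stationarity of $\pi$ and Cauchy–Schwarz, the first term has trace norm at most $\|u\|_2\|v\|_2$. The second has trace norm at most
$$\sum_z|u(z)v(z)|\,\mathbb E\,\pi\{x:Z_t^x=z\}=\overline{|uv|}\le\|u\|_2\|v\|_2.\qquad\square$$

The next lemma extends (3.2) to all couplings, with no factor depending on $N$.

**Lemma 3.2.** *If $[f]=0$, then $\|Q_tf\|_\circ\le6(1+t)e^{-\gamma t/2}\|f\|_{\rm tr}$.*

*Proof.* Assume $\|f\|_{\rm tr}=1$ and put $F=Q_tf$. Then $|\bar F|\le\|F\|_2\le e^{-\gamma t}$ and $\|F\|_{\rm tr}\le2$. By Lemma 3.1, $\|R_uF\|_{\rm tr}\le5e^{-\gamma u}$ for $0\le u\le t$. Off the diagonal, the strong Markov property gives
$$Q_tF=R_tF-\mathbb E_{\cdot,\cdot}\big[R_{t-M}F(X_M,X_M);M\le t\big].$$

Start the pair from a coupling $\mu$. A meeting at $z$ at time $u>0$ requires one walk to be at $z$ and the other to jump there. Its density in $u$ is therefore at most
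$$\big\langle\mu,\ P_u\mathbb 1_z\otimes P_uP\mathbb 1_z+P_uP\mathbb 1_z\otimes P_u\mathbb 1_z\big\rangle\le2\|P_u\mathbb 1_z\|_2^2\le2\pi(z)^2+2e^{-2\gamma u}\pi(z).$$
For any $H$ on $\mathsf V^2$, we have $\sum_z\pi(z)^2|H(z,z)|\le\|H\|_2$ and $\sum_z\pi(z)|H(z,z)|\le\|H\|_{\rm tr}$. Thus
$$\langle\mu,|Q_{2t}f|\rangle\le5e^{-\gamma t}+2\int_0^t\big(e^{-\gamma t}+5e^{-2\gamma u}e^{-\gamma(t-u)}\big)du\le(5+12t)e^{-\gamma t}.$$
Replace $t$ by $t/2$. $\square$

We can now prove the stability estimate.

**Proposition 3.3.** *Let $T\ge8T_\gamma$ and $\vartheta=\gamma^{-2}e^{-\gamma T/2}$. Suppose that $G\ge0$ vanishes on the diagonal and that $-\mathcal LG=d+r$ off the diagonal, where $d>0$ is constant and $r$ is a function on $\mathsf V^2$. Assume one of the following:*

*(i) $\lambda T\le1$, in which case put $\kappa=0$;*

*(ii) $|r|\le\kappa G$ off the diagonal, where $\kappa T\le1/2$.*

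*Then there is a constant $A$ such that, for every coupling $\mu$,*
$$\langle\mu,|G-A\tau|\rangle\le CT\big(\|r\|_\circ+\vartheta\|r\|_{\rm tr}+\kappa\langle\mu,G\rangle+\kappa d\big).$$

*Proof.* The choice of $T$ gives $T\ge2$, $\vartheta\le\gamma^2/256$ and $T\vartheta\le1$. Take $A=d+[r]$, so that
$$G-A\tau=\int_0^\infty Q_t(r-[r])\,dt.$$
On $[0,T]$ use $|Q_tr|\le R_t|r|$, and on $[T,\infty)$ use Lemma 3.2. With $\tau_T=\mathbb E_{\cdot,\cdot}[M\wedge T]$, this gives
$$\langle\mu,|G-A\tau|\rangle\le T\|r\|_\circ+|[r]|\,\langle\mu,\tau_T\rangle+CT\vartheta\big(\|r\|_{\rm tr}+|[r]|\big).\tag{3.3}$$

Suppose first that $\lambda T\le1$. Then $\varphi=e^{\lambda T}Q_T\varphi\le eR_T\varphi$, and
$$\|R_T\varphi-\bar\varphi\|_2\le e^{-\gamma T}\|\varphi\|_2\le2^{-8}\|\varphi\|_2.$$
It follows that $\|\varphi\|_2\le3\bar\varphi$, and that
$$|[r]|\le e\,(|r|,R_T\varphi)/\bar\varphi\le e\|r\|_\circ+3e\cdot e^{-\gamma T}\|r\|_2\le C\big(\|r\|_\circ+\vartheta\|r\|_{\rm tr}\big).$$
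Insert this and $\tau_T\le T$ into (3.3).

Suppose now that $\lambda T>1$, so that (ii) holds. Pairing the equation for $G$ with $\varphi$ gives $A=\lambda[G]\ge0$. Hence
$$|[r]|\le\kappa A/\lambda\le\kappa TA\le A/2,$$
and so $A\le2d$. The last term involving $[r]$ in (3.3) is then at most $C\kappa Td$. Also
$$|[r]|\,\langle\mu,\tau_T\rangle\le\kappa T\langle\mu,A\tau\rangle\le\kappa T\langle\mu,G\rangle+\tfrac12\langle\mu,|G-A\tau|\rangle,$$
and the last term is absorbed on the left of (3.3). $\square$

The following bounds will be used to estimate $r$.

**Lemma 3.4.** *Let $\mathfrak m$ be a finite measure on nonconstant configurations. Put $G=\int\delta_\eta\,d\mathfrak m$ and $\mathcal W=\int W\,d\mathfrak m$.*

*(a) We have $\langle\mu_n,G\rangle\le n\mathcal W$, $\ \|G\|_\circ\le2\bar G\le2\mathcal W/\gamma$, $\ \|G^+\|_2\le2\|G\|_2$, and*
$$G^+(x)+G^+(y)\le4G(x,y)+\mathcal LG(x,y).$$

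*(b) If $|\upsilon(\eta)|\le1$, then $\|\int\upsilon\,\delta_\eta\,d\mathfrak m\|_{\rm tr}\le3\|G\|_2$.*

*(c) If $|h_x(\eta)|\le c(x,\eta)$, then $J(x,y)=\int h_x\sigma_y\,d\mathfrak m$ satisfies*
$$|J(x,y)|\le G^+(x),\qquad\|J\|_\circ\le\int\overline{|h|}\,d\mathfrak m\le\mathcal W,\qquad\|J\|_{\rm tr}\le2\|G\|_2+2\mathcal W/\gamma.$$

*Proof.* The function $G$ is symmetric and satisfies the triangle inequality. This gives the first bound in (a). With $G_\pi(x)=\sum_y\pi(y)G(x,y)$, it also gives $G(x,y)\le G_\pi(x)+G_\pi(y)$, and hence $\|G\|_\circ\le 2\bar G$ and $\|G^+\|_2\le2\|G\|_2$. By (2.1), $\bar G=\int2p(1-p)\,d\mathfrak m\le\mathcal W/\gamma$. For the last bound, add $G^+(x)\le G(x,y)+\sum_zP(x,z)G(z,y)$ to the same inequality with $x$ and $y$ exchanged.

Put $\zeta=\eta-p(\eta)$. Then $\delta_\eta=\zeta^2\otimes1+1\otimes\zeta^2-2\zeta\otimes\zeta$, and $\int\zeta(x)^2d\mathfrak m\le G_\pi(x)$ by Jensen's inequality. So the norm in (b) is at most $2\|G_\pi\|_2+\bar G\le3\|G\|_2$.

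The first two bounds in (c) are immediate. For the third, write $\sigma=(1-2p)-2\zeta$. The first part contributes at most $\|G^+\|_2$. For the second, $\|h\|_2^2\le W$ and $\|\zeta\|_2^2\le W/(2\gamma)$, so $\|h\|_2\|\zeta\|_2\le W/\gamma$. $\square$

By duality, $\tau$ is twice the expected disagreement time of the voter model started from independent fair coins. So Lemma 3.4 applies to $\tau$. In particular, $t_n\le nt_1$ and $|s|\le6\varepsilon$.

## 4. Uniform first-order approximations

Assume (A.1) and (A.2). Start the chain from the uniform distribution $\nu$ on configurations with $n$ ones, where $1\le n\le N-1$. For $x\ne y$,
$$d:=\mathbb E_\nu\delta_{\xi_0}(x,y)=\frac{2n(N-n)}{N(N-1)}.$$

Theorem 1 needs only unweighted occupation times, but Section 5 needs weights. Call a function $\Psi>0$ of the configuration *admissible* if
$$|\Psi(\eta^x)-\Psi(\eta)|\le\varepsilon\Psi(\eta),\qquad|L^w\Psi|\le\varepsilon\gamma\Psi,\qquad|\Psi-1|\le\varepsilon\ \text{ on the support of }\nu.$$
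For $F$ vanishing at both constant configurations, define
$$I[F]=\mathbb E_\nu\int_0^\infty\Psi(\xi_t)F(\xi_t)\,dt.$$
Put $G=I[\delta]$ and $\mathcal W=I[W]>0$.

**Lemma 4.1.** *Let $\Psi$ be admissible and $\varepsilon\le\gamma/40$. There is a function $r$ such that $-\mathcal LG=d+r$ and $|r|\le17\varepsilon G$ off the diagonal. Moreover,*
$$d\le10\mathcal W,\qquad\|G\|_2\le5\mathcal W/\gamma,\qquad\|r\|_\circ\le C\varepsilon\mathcal W,\qquad\|r\|_{\rm tr}\le C\varepsilon\mathcal W/\gamma.$$

*Proof.* Define
$$h_x(\eta)=\sigma_x\Big(c^w(x,\eta)\frac{\Psi(\eta^x)}{\Psi(\eta)}-c(x,\eta)\Big),\qquad\text{so that }|h_x|\le3\varepsilon\,c(x,\cdot).$$
Fix $x\ne y$. Flipping $x$ or $y$ changes $\delta_\eta(x,y)$ by $\sigma_x\sigma_y$, and
$$\big(c(x,\eta)+c(y,\eta)\big)\sigma_x\sigma_y=\mathcal L\delta_\eta(x,y).$$
Therefore
$$L^w\big(\Psi\delta(x,y)\big)=\delta(x,y)L^w\Psi+\Psi\cdot\big(\mathcal L\delta(x,y)+h_x\sigma_y+h_y\sigma_x\big).$$
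Dynkin's formula up to absorption gives $-\mathcal LG=d+r$, where
$$r(x,y)=\mathbb E_\nu\big[(\Psi-1)\delta(x,y)\big]+I\Big[\frac{L^w\Psi}{\Psi}\delta(x,y)\Big]+I[h_x\sigma_y+h_y\sigma_x].\tag{4.1}$$
We use (4.1) to define $r$ on the diagonal too. Then
$$|r|\le\varepsilon d+\varepsilon\gamma G+3\varepsilon\big(G^+(x)+G^+(y)\big).$$

By Lemma 3.4(a), $G^+(x)+G^+(y)\le4G-d-r$ off the diagonal. As $\varepsilon\le1/20$, we obtain
$$G^+(x)+G^+(y)+d\le5G(x,y),\qquad x\ne y.$$
This gives $|r|\le17\varepsilon G$ there. Integrating against $\mu_1$ gives $d\le10\mathcal W$.

The Poincaré inequality for the pair chain now yields
$$\gamma\big(\|G\|_2^2-\bar G^2\big)\le(G,-\mathcal LG)\le d\bar G+17\varepsilon\|G\|_2^2.$$
Since $17\varepsilon\le\gamma/2$ and $\bar G\le\mathcal W/\gamma$, we get $\|G\|_2^2\le22\mathcal W^2/\gamma^2$. The two norm bounds for $r$ follow by applying Lemma 3.4 to the three terms in (4.1). $\square$

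**Proposition 4.2.** *There is an absolute constant $c_0>0$ such that the following holds if $\varepsilon T_\gamma\le c_0$ and $\Psi$ is admissible. For every signed measure $a'$ with $|a'|\le\mu_1+\mu_2+\mu_3$,*
$$\Big|\langle a',G\rangle-\frac{\langle a',\tau\rangle}{t_1}\mathcal W\Big|\le C\varepsilon T_\gamma\mathcal W.\tag{4.2}$$
*Moreover,*
$$\big|I[L^wp]-s\mathcal W\big|\le C\varepsilon^2T_\gamma\mathcal W.\tag{4.3}$$

*Proof.* For small $c_0$, Lemma 4.1 applies, and so does Proposition 3.3(ii) with $T=8T_\gamma$ and $\kappa=17\varepsilon$. As $\vartheta=\gamma^2/256$, we obtain
$$\langle\mu_n,|G-A\tau|\rangle\le C\varepsilon T_\gamma\mathcal W,\qquad n=1,2,3.$$
The left side of (4.2) is at most
$$|\langle a',G-A\tau\rangle|+\frac{|\langle a',\tau\rangle|}{t_1}\,|\langle\mu_1,G-A\tau\rangle|,$$
and $|\langle a',\tau\rangle|\le6t_1$. This proves (4.2).

By (A.2) and (4.2) with $a'=a/\varepsilon$, it remains to show that $|I[L\ell]|\le C\varepsilon^2\mathcal W$. Since $\bar g=0$, we have $\mathbb E_\nu\ell=0$ and $|\ell|\le2\varepsilon p(1-p)\le\varepsilon W/\gamma$. Dynkin's formula for $\Psi\ell$ gives
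$$-I[L\ell]=\mathbb E_\nu[(\Psi-1)\ell]+I\Big[\frac{L^w\Psi}{\Psi}\ell\Big]+I[(g,h)].$$
The three terms are bounded in absolute value by $\varepsilon^2d$, $\varepsilon^2\mathcal W$ and $3\varepsilon^2\mathcal W$. $\square$

*Proof of Theorem 1 and Corollary 1.* Take $\Psi\equiv1$. Since $\mathbb E_\nu p=n/N$, Dynkin's formula gives $\rho(n)-n/N=I[L^wp]$. The theorem follows from (4.3) and Proposition 2.1. The bound $|s|\le6\varepsilon$ gives $|\Lambda|/t_1\le30B_0$. So, with a larger constant, the hypothesis of the corollary implies that of the theorem and makes the error smaller than the main term. $\square$

## 5. Large populations

In this section $\varepsilon=5B_0w$ is small, and constants may depend on $B_0,\gamma_0,s_0$. In particular, $|s|\asymp\varepsilon$. We take $n=1$ and write $\rho=\rho(1)$. By exchanging the types, it suffices to estimate $\rho$ under (A.1) and (A.2), once for $s>0$ and once for $s<0$.

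Put $\mu_*(x,y)=\pi(x)^2P(x,y)$, and define
$$W_2(\eta)=\sum_x\pi(x)^2c(x,\eta)=\langle\mu_*,\delta_\eta\rangle,\qquad q=\frac{\langle\mu_*,\tau\rangle}{t_1},\qquad\theta=\frac{2|s|}{q}.$$
Then $\min_x\pi(x)\le q\le\pi_{\max}$, and (3.1) gives
$$\theta=\frac{4w|\Lambda|}{1-\sum_x\pi(x)^2}.\tag{5.1}$$

### 5.1. Proof of Theorem 2(1)

For $\beta>0$ and an integer $j$, set
$$\psi_j(u)=(1+\beta u)^{-j},\qquad f_j(u)=\int_0^u\psi_j,\qquad I_j=\mathbb E_\nu\int_0^\infty\psi_j(p(\xi_t))W(\xi_t)\,dt.$$

**Lemma 5.1.** *If $\beta\pi_{\max}=O(\varepsilon)$, then, with constants also depending on $j$,*
$$\rho f_j(1)-\frac{1+O(\varepsilon)}N=sI_j-\frac{j\beta q}2I_{j+1}+O(\varepsilon^2)I_j.$$

*Proof.* One flip changes $\psi_j(p)$ by a factor $1+O(\varepsilon)$, and $\psi_j(p)=1+O(\varepsilon)$ on the support of $\nu$. By Taylor's formula and $W\le2p$,
$$\frac{|L^w\psi_j(p)|}{\psi_j(p)}\le C\frac{\beta\varepsilon W}{1+\beta p}+C\frac{\beta^2\pi_{\max}W}{(1+\beta p)^2}\le C\varepsilon.$$
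So $\psi_j(p)$ and $\psi_{j+1}(p)$ are admissible once $\varepsilon$ is replaced by a constant multiple. Also
$$L^wf_j(p)=\psi_j(p)L^wp-\frac{j\beta}2\psi_{j+1}(p)W_2\,(1+O(\varepsilon)).$$
Apply Dynkin's formula. Use (4.3) for the first term, and (4.2) with $a'=\mu_*/\pi_{\max}$ for the second. $\square$

Take $\beta=|s|/(4\pi_{\max})$, so that $\beta q\le|s|/4$, and note that $I_{j+1}\le I_j$.

If $s>0$, take $j=2$. The right side in Lemma 5.1 is nonnegative for small $\varepsilon$, and $f_2(1)\le1/\beta$. Hence $N\rho\ge\beta/2$.

If $s<0$, take $j=-1$. The right side is nonpositive, and $f_{-1}(1)\ge\beta/2$. Hence $N\rho\le4/\beta$. $\square$

### 5.2. Proof of Theorem 2(2)

Here $s>0$ and $g=0$. The difficulty is that flipping a vertex of large degree can change the weight $\Psi$ by a large factor. We discard the paths on which this happens and show that little is lost.

Let $\beta=N/n_0$, where $n_0$ is a large constant to be chosen in terms of $\varepsilon,\alpha,K$. The constants $C$ below do not depend on $\alpha,K,n_0$. Put
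$$\psi(u)=(1+\beta u)^{-1-\alpha},\qquad\Psi=\psi(p),\qquad f(u)=\int_0^u\psi\le\frac1{\alpha\beta}.$$
Let $\chi_x(\eta)$ be the indicator of $\beta\pi(x)>\varepsilon^2(1+\beta p(\eta))$. Abbreviate $c_x=c(x,\eta)$ and $c^w_x=c^w(x,\eta)$, and define
$$k(\eta)=\frac{8\beta}{\varepsilon^2(1+\beta p)}\sum_x\chi_x\pi(x)c_x\ \ge\ 8\sum_x\chi_xc_x.$$
Consider the killed chain with generator
$$L^\sharp F=\sum_x(1-\chi_x)c^w_x\,[F(\eta^x)-F(\eta)]-kF.$$
Since $k\ge\sum_x\chi_xc^w_x$, it can be realized as the original chain killed at a random time. Its probability $\rho^\sharp$ of reaching the all-$1$ configuration is thus at most $\rho$. In this subsection, $I$, $G$ and $\mathcal W$ refer to the killed chain, and $d=2/N$.

*Step 1: the equation for $G$.* Each remaining flip changes $\Psi$ by a factor $1+O(\varepsilon^2)$. Taylor's formula gives
$$\frac{L^\sharp\Psi}{\Psi}=-\frac{(1+\alpha)\beta}{1+\beta p}\Big(L^wp-\sum_x\chi_x\pi(x)c^w_x\sigma_x\Big)+O(\varepsilon^2)-k=\upsilon-k_1,$$
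where $|\upsilon|\le C\varepsilon$ and $k/2\le k_1\le2k$. Write
$$(1-\chi_x)c_x^w\,\Psi(\eta^x)/\Psi(\eta)=c_x-\chi_xc_x+\sigma_xh_x,\qquad|h_x|\le C\varepsilon c_x.$$
The computation leading to (4.1) now gives, off the diagonal,
$$-\mathcal LG=d+r-\Gamma_1-\Gamma_2,\tag{5.2}$$
where
$$r=I[\upsilon\delta]+I[h_x\sigma_y+h_y\sigma_x],$$
$$\Gamma_1=\mathbb E_\nu[(1-\Psi)\delta]+I[k_1\delta],\qquad\Gamma_2=I[(\chi_xc_x+\chi_yc_y)\sigma_x\sigma_y].$$
Since $\sigma_x\sigma_y\ge-\delta(x,y)$, we have $\Gamma_2\ge-\Gamma_1/4$ off the diagonal. So $\Gamma_1+\Gamma_2\ge\Gamma_1/2\ge0$ there.

*Step 2: norm bounds.* Lemma 3.4 gives $\|r\|_2\le C\varepsilon\|G\|_2$ and $\|r\|_\circ\le C\varepsilon\mathcal W$. Pair (5.2) with $G$, drop the terms in $\Gamma_1+\Gamma_2$, and use the Poincaré inequality. This gives $\|G\|_2\le C(\mathcal W+d)$.

Off the diagonal, $0\le\Gamma_1\le2(d+r+\mathcal LG)$, and $\Gamma_1$ vanishes on the diagonal. Thus $\|\Gamma_1\|_2\le C(\mathcal W+d)$. Lemma 3.4(b), (c) then give
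$$\|r\|_{\rm tr}+\|\Gamma_1\|_{\rm tr}+\|\Gamma_2\|_{\rm tr}\le C(\mathcal W+d).\tag{5.3}$$

*Step 3: the killing is small.* On $\{\chi_x=1\}$ we have $1+\beta p<\beta\pi(x)/\varepsilon^2$. By the Cauchy–Schwarz inequality and the moment assumption,
$$\mathcal K:=\frac1\beta I[k/\Psi]=\frac8{\varepsilon^2}\sum_x\pi(x)I\big[\chi_x(1+\beta p)^\alpha c_x\big]\le\frac{8K^{1/2}}{\varepsilon^3n_0^\alpha}\|G^+\|_2.$$
Also $\sum_x\pi(x)(1-\psi(\pi(x)))\le2Kn_0^{-2\alpha}$. Choose $n_0$ so large that the last bound is at most $\varepsilon$ and that
$$\mathcal K\le\alpha\varepsilon^2(\mathcal W+d).$$
Both $I[pk]$ and $\sum_x\pi(x)I[\chi_xc_x]$ are at most $\mathcal K$. As $\|\delta_\eta\|_\circ\le2p$, it follows that
$$\|r\|_\circ+\|\Gamma_1\|_\circ+\|\Gamma_2\|_\circ\le C\varepsilon(\mathcal W+d).\tag{5.4}$$
Integrate (5.2) against $\mu_1$ off the diagonal, using $-\mathcal LG\le2G$. This gives $d/2\le2\mathcal W+C\varepsilon(\mathcal W+d)$, and so $d\le C\mathcal W$.

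*Step 4: conclusion.* Let $T=\max\{8T_\gamma,\,2\gamma^{-1}\log(1/\varepsilon)\}$. The moment assumption gives $\pi_{\max}^{1+2\alpha}\le KN^{-2\alpha}$, so $\lambda T\le1$ for all large $N$. Apply Proposition 3.3(i) to (5.2), using (5.3) and (5.4). As in the proof of (4.2),
$$I[L^wp]=\big(s+O(\varepsilon^2\log(1/\varepsilon))\big)\mathcal W.$$
Dynkin's formula for $f(p)$ gives
$$\rho^\sharp f(1)-\mathbb E_\nu f(p)\ge I[L^wp]-2\mathcal K-C\varepsilon^2\mathcal W-\mathcal K/\alpha.$$
The three subtracted terms bound the suppressed flips, the second-order Taylor term and the killing, respectively. The right side is nonnegative when $w\le w_0$. Finally,
$$\mathbb E_\nu f(p)\ge N^{-1}\sum_x\pi(x)\psi(\pi(x))\ge\frac1{2N}.$$
Hence $\rho\ge\alpha/(2n_0)$ for all large $N$. For the remaining bounded values of $N$, Corollary 1 gives $\rho>1/N$. $\square$

### 5.3. Proof of Theorem 2(3)

Constants may now depend on $\Delta$, and $o(1)$ refers to $\varepsilon\to0$ with $N\varepsilon\to\infty$. We have $\theta\asymp N\varepsilon$, and $\theta\sim4w|\Lambda|$ by (5.1).

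*The case $s>0$.* Apply Lemma 5.1 with $\beta=\theta/4$ and $j=2$, and let $J$ be the corresponding $I_2$. The right side is at least $(1/2-o(1))sJ$, and $f_2(1)\le4/\theta$. Hence $\theta sJ\le9\rho$.

Now fix $j\ge3$ and take $\beta=\theta/j$, so that $j\beta q/2=s$. For $v\ge0$,
$$\Big(1+\frac vj\Big)^{-j}\le\Big(1+\frac v4\Big)^{-2},\qquad0\le\Big(1+\frac vj\Big)^{-j}-\Big(1+\frac vj\Big)^{-j-1}\le\frac3j\Big(1+\frac v4\Big)^{-2}.$$
Thus $I_j\le J$ and $0\le I_j-I_{j+1}\le3J/j$. Also $\theta f_j(1)\to j/(j-1)$. Multiplying the identity of Lemma 5.1 by $\theta$ gives
$$\Big|\frac j{j-1}\rho-(1+o(1))\frac\theta N\Big|\le\Big(\frac{27}j+o(1)\Big)\rho.$$
Since $j$ is arbitrary, $\rho\sim\theta/N$.

*The case $s<0$.* Put $a_*=a+(\theta/2)\mu_*$. Then $\langle a_*,\tau\rangle=0$ and $|a_*|\le C\varepsilon(\mu_1+\mu_2+\mu_3)$. With $H=\varepsilon^{-1/2}$, define the corrected density
$$\tilde p(\eta)=p(\eta)-\ell(\eta)+\int_0^H\langle a_*,Q_t\delta_\eta\rangle\,dt.$$
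It equals $p$ at the two constant configurations. Since $|\delta_{\eta^x}-\delta_\eta|\le\mathbb 1_x\otimes1+1\otimes\mathbb 1_x$,
$$\tilde p(\eta^x)-\tilde p(\eta)=\sigma_x\pi(x)\big(1+O(\varepsilon^{1/2})\big).\tag{5.5}$$
In particular, $0\le\tilde p\le1$ and $|\tilde p-p|\le C\varepsilon^{1/2}$. The voter generator acts by $L(Q_t\delta)=\partial_tQ_t\delta$. So (A.1) and (A.2) give
$$L^w\tilde p=-\frac\theta2W_2+\mathcal R+O(\varepsilon^{3/2})W,\qquad\mathcal R(\eta)=\langle a_*,Q_H\delta_\eta\rangle.\tag{5.6}$$

We claim that, uniformly in $\eta$,
$$|\mathcal R|\le C\varepsilon W\qquad\text{and}\qquad\mathcal R=o(\varepsilon).\tag{5.7}$$
The first bound follows from $\|\delta_\eta\|_\circ\le4p(1-p)$ and (2.1). For the second, Lemma 3.2 gives, for every $F$ on $\mathsf V^2$,
$$\big|\langle a_*,Q_HF\rangle-[F]\langle a_*,Q_H1\rangle\big|\le o(\varepsilon)\big(\|F\|_{\rm tr}+|[F]|\big).\tag{5.8}$$
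Take first $F=\tau$. Then $[\tau]=1/\lambda$, and $\|\tau\|_{\rm tr}\le3\|\tau\|_2\le3/\lambda$. Since $0\le\tau-Q_H\tau\le H$ and $\langle a_*,\tau\rangle=0$, we have $|\langle a_*,Q_H\tau\rangle|\le C\varepsilon H$. Therefore
$$|\langle a_*,Q_H1\rangle|\le C\varepsilon\lambda H+o(\varepsilon)=o(\varepsilon),$$
because $\lambda H\le C\varepsilon^{1/2}/(N\varepsilon)$. Now take $F=\delta_\eta$ in (5.8), for which $\|F\|_{\rm tr}\le2$ and $0\le[F]\le1$. This proves (5.7).

Fix a small $u_0>0$ and a large constant $C_1\ge2$. Define
$$S_\pm(u)=\begin{cases}(1\mp u_0)\theta,&2u_0\le u\le1-2u_0,\\ \mp C_1\theta,&\text{otherwise},\end{cases}\qquad f_\pm(u)=\int_0^u\exp\Big(\int_0^vS_\pm\Big)dv.$$
Then $f_\pm''=S_\pm f_\pm'$ almost everywhere, and one flip changes $f'_\pm(\tilde p)$ by a factor $1+o(1)$. Recall that $\theta W_2\asymp\varepsilon W$. We use Taylor's formula with (5.5)–(5.7) in two regions.

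If $u_0\le p\le1-u_0$, then $W$ is bounded below by (2.1). Since $S_+\le(1-u_0)\theta$ and $S_-\ge(1+u_0)\theta$ everywhere,
$$\pm\frac{L^wf_\pm(\tilde p)}{f'_\pm(\tilde p)}\le-\Big(\frac{u_0}2-o(1)\Big)\theta W_2+o(\varepsilon)\le0.$$
If $p\notin[u_0,1-u_0]$, then $S_\pm=\mp C_1\theta$ at all values involved in one flip. Hence
$$\pm\frac{L^wf_\pm(\tilde p)}{f'_\pm(\tilde p)}\le-\frac{C_1-1-o(1)}2\,\theta W_2+C\varepsilon W\le0,$$
provided $C_1$ is large. Its choice does not depend on $u_0$.

Thus $f_+(\tilde p(\xi_t))$ is a supermartingale and $f_-(\tilde p(\xi_t))$ is a submartingale. Both have initial mean $(1+o(1))/N$, by (5.5). Optional stopping gives
$$\frac{1-o(1)}{f_-(1)}\le N\rho\le\frac{1+o(1)}{f_+(1)}.$$
Since $\int_0^vS_\pm=\theta v+O(u_0\theta)$ uniformly in $v$, we have $\log f_\pm(1)=\theta(1+O(u_0)+o(1))$. Let $u_0\to0$. $\square$

### 5.4. Proof of Corollary 2

The mean degree $\bar k$ is bounded, the moment condition of Theorem 2(2) holds, and $\pi_{\max}\to0$. By (3.1), $t_1\ge1/(6\pi_{\max})\to\infty$. Integrating the first identity in (3.1) against $\mu_1$ and $\mu_2$ gives, as in [2],
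$$t_2=t_1-\tfrac12,\qquad t_3-t_1\ge\sum_x\pi(x)P^2(x,x)\tau^+(x)-1.$$

Lemma 3.4(a) gives $\tau^+(x)+\tau^+(y)\le4\tau(x,y)$ for $x\neq y$. Averaging over $y$ yields $P\tau^+\le3\tau^+$, and hence $P_t\tau^+\le e^{2t}\tau^+$. Lemmas 3.4(a) and 4.1, applied to the voter model, give $\|\tau^+\|_2\le10t_1/\gamma$. Since the weights are integers, $\sum_x\pi(x)P^2(x,x)\ge1/\bar k$. Therefore
$$\sum_x\pi(x)P^2(x,x)\tau^+(x)\ge e^{-2t}\sum_x\pi(x)P^2(x,x)P_t\tau^+(x)\ge e^{-2t}t_1\Big(\frac1{\bar k}-\frac{10e^{-\gamma t}}\gamma\Big).$$
A large fixed $t$ shows that $t_3-t_1\ge c_1t_1$ for some $c_1>0$ and all large $N$. So $0<(b/c)^*\le1/c_1$, and
$$\frac\Lambda{t_1}=\frac{c\,(t_3-t_1)}{2t_1}\Big(\frac bc-(b/c)^*\Big)$$
is bounded away from zero, with the required sign. Apply parts 1 and 2 of Theorem 2. $\square$

## 6. Proof of Theorem 3

Let $\mathsf V=\mathsf V_1\cup\mathsf V_2$, where $|\mathsf V_1|=m$ is even and $|\mathsf V_2|=n\ge m$. Split $\mathsf V_1$ into pairs of partners $\{x,x^*\}$. With $U_i$ the uniform distribution on $\mathsf V_i$, set
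$$P(x,\cdot)=\begin{cases}\frac12\mathbb 1_{x^*}+\frac{1-\gamma}2U_1+\frac\gamma2U_2,&x\in\mathsf V_1,\\[2pt](1-\frac\gamma2)U_2+\frac\gamma2U_1,&x\in\mathsf V_2.\end{cases}$$
This kernel is reversible for $\pi=(U_1+U_2)/2$. Its eigenvalues are $1$, $1-\gamma$, $\pm1/2$ and $0$, so its gap is $\gamma$.

### 6.1. The first-order coefficient

Let $m\to\infty$; all estimates are uniform in $n\ge m$. Call a pair of vertices *generic* if they are neither equal nor partners. By symmetry, $\tau$ takes at most three values on generic pairs, according to the parts containing the two vertices.

Two walks started from a generic pair cease to be generic before time $H$ with probability $O(H/m)$. At time $H$, their parts are within $2e^{-\gamma H}$ in total variation of two independent fair choices. So each generic value of $\tau$ differs from $\bar\tau$ by at most
$$H+O(H/m+e^{-\gamma H})\max\tau.$$
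The first jump from a pair of partners ends in a meeting with probability $1/2+O(1/m)$, and in a generic pair with probability $1/2-O(1/m)$. By (3.1), $\max\tau\ge m/6$. Taking $H=\sqrt m$, we conclude that $\tau\sim\bar\tau$ on generic pairs and $\tau\sim\bar\tau/2$ on partners.

Up to errors $O(1/m)$, the measure $\mu_1$ gives mass $1/4$ to partners, $\mu_2$ gives mass $1/8$ to the diagonal, and $\mu_3$ gives mass $1/16$ to partners. Their remaining mass lies on generic pairs. Hence
$$\frac{(t_1,t_2,t_3)}{\bar\tau}\to\Big(\frac78,\frac78,\frac{31}{32}\Big),\qquad\frac\Lambda{t_1}\to\frac47.$$
Fix $m$ so that $\Lambda/t_1\ge1/2$ for all $n\ge m$.

### 6.2. The fixation probability

All fitnesses are at most $1.2$, and those of defectors are at least $1$. Let $Z=nz$ be the number of cooperators in $\mathsf V_2$. All vertices of $\mathsf V_2$ have the same row of $P$. So their fitnesses take two values $F_C$ and $F_D=F_C+w$. For $1/2\le z<1$, the ratio of the upward to the downward rate of $Z$ is at most
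$$\frac{F_C}{F_D}+\frac{0.6\gamma}{(1-\gamma/2)zF_D}\le1-\frac w{1.2}+1.3\gamma\le1-\frac w2.$$
An excursion of $Z$ above $n/2$ therefore reaches $n$ with probability at most $(1-w/2)^{n/2-1}$.

Put $H_n=1/4+3\gamma^{-1}\log(2n)$. We claim that, from any state with $Z\le n/2$, defectors take over by time $H_n$ with probability at least $n^{-C}$ for large $n$. Here $C$ depends on $m$ and $\gamma$.

With probability $4^{-m}e^{-mH_n}$, each vertex of $\mathsf V_1$ dies exactly once in $[0,1/4]$ and never in $(1/4,H_n]$. Independently, with probability at least $1/3$, there are at most $3n/8$ deaths in $\mathsf V_2$ during $[0,1/4]$. On these events $Z\le7n/8$ up to time $1/4$. So each vacancy in $\mathsf V_1$ is filled by a defector with conditional probability at least $\gamma/20$.

While $\mathsf V_1$ contains only defectors, a vacancy in $\mathsf V_2$ is filled by a cooperator with probability at most $z(1-\gamma/3)$. The mean of $Z$ then decays at rate at least $\gamma/3$, and $Z=0$ at time $H_n$ with conditional probability at least $1/2$. Multiplying these bounds proves the claim.

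Let $\rho_*$ be the largest fixation probability of cooperators over states with $Z\le n/2$. From such a state, run the chain for time $H_n$, and then until $Z\le n/2$ or $Z=n$. The expected number of excursions above $n/2$ begun before $H_n$ is at most $nH_n$. The strong Markov property gives
$$\rho_*\le nH_n(1-w/2)^{n/2-1}+(1-n^{-C})\rho_*.$$
Thus $\rho_C\le\rho_*\le n^{C+1}H_n(1-w/2)^{n/2-1}$, which decays exponentially in $N=m+n$. $\square$

## 7. Proof of Proposition 2.1

By (1.1), $|u_x|\le2B_0$. The flip rates are
$$c^w(x,\eta)=\frac{\sum_yP(x,y)(1+wu_y)\delta_\eta(x,y)}{1+wPu(x)}.$$
Hence $|c^w-c|\le4B_0w\,c/(1-2B_0w)\le5B_0w\,c$, which is (A.1).

The probability that a vacancy at $x$ is filled by a cooperator is
$$P\eta(x)+\frac{wD_x}{1+wPu(x)},\qquad D_x=\sum_yP(x,y)\big(u_y-Pu(x)\big)\big(\eta(y)-\eta(x)\big).$$
Here $|D_x|\le4B_0c(x,\eta)$. Average over $\pi$ and use reversibility to get
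$$|L^wp-w\bar D|\le10B_0^2w^2W,\qquad\bar D=(u,\eta)-(Pu,P\eta)=\big(u,(I-P^2)\eta\big).$$
Now substitute (1.1) and the identity
$$2\eta(y)\big(\eta(x)-\eta(z)\big)=\delta_\eta(y,z)-\delta_\eta(x,y)+\eta(x)-\eta(z).$$
This gives
$$w\bar D=\langle a,\delta_\eta\rangle+\frac w2\big(B1,(I-P^2)\eta\big),$$
where $a$ vanishes on the diagonal and, for $y\ne z$,
$$a(y,z)=\frac w2\sum_x\pi(x)B(x,y)P^2(x,z)-\frac w2\pi(z)B(z,y).$$
By (1.1) and reversibility, $|a|\le(B_0w/2)(\mu_1+\mu_2+\mu_3)$. Also $\langle a,\tau\rangle=w\Lambda$.

Let $g$ be $-\frac w2(I+P)B1$ minus its mean, so that $|g|\le4B_0w$. For $\ell(\eta)=(g,\eta)$,
$$L\ell=\big(g,(P-I)\eta\big)=\frac w2\big(B1,(I-P^2)\eta\big).$$
This proves (A.2). For averaged payoffs, $B1=b-c$ is constant, and so $g=0$. $\square$
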